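\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\par\medskip\noindent{\sc Proof.\ }}
\newcommand{\qed}{\quad$\Box$\medskip}
\newcommand{\pb}{\bar\psi}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact Antiferromagnetic Critical Point\\ for Spanning Forests on Bipartite Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generating function of spanning forests, i.e.\ the $q\to0$ limit of the Potts model, at negative edge weight $w$. We prove that on every regular bipartite lattice of coordination number $\Delta$, in any dimension, the disordered phase ends exactly at $w_0=-1/\Delta$. For $w_0<w\le0$ the free energy is analytic, correlations decay exponentially, and the staggered susceptibility equals $1/(1+\Delta w)$. At $w_0$ the partition function vanishes in every finite volume, and the field derivative of the free energy is discontinuous. On $\Z^d$ the correlation length diverges at least as fast as $(w-w_0)^{-1/2}$. This establishes the predicted square-lattice value $w_0=-1/4$ and gives the exact critical point in all higher dimensions. We also obtain the optimal bound on the real zeros of the forest polynomial of an arbitrary graph of given maximum degree. The proofs rest on a resummation of the fermionic representation that removes its sign problem precisely up to $w_0$.
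\end{abstract}

\noindent PACS: 05.50.+q, 02.10.Ox, 64.60.Cn

\medskip\noindent
Keywords: Spanning forest, arboreal gas, antiferromagnetic Potts model, Grassmann integral, Lee--Yang zeros, loop-erased random walk.

\section{Introduction}

The generating polynomial of the spanning forests of a graph $G$,
\begin{equation}
F_G(w)=\sum_{F\in\mathcal F(G)}w^{|F|},
\end{equation}
is the limit $q\to0$ of the Potts partition function at coupling $v=qw$. Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS} expressed it as a Grassmann integral with an $\mathrm{OSP}(1|2)$ supersymmetry. Caracciolo, Sokal and Sportiello \cite{CSS} gave this representation an algebraic proof and extended it to hypergraphs. For $w>0$ the model is a probability measure, the arboreal gas, and the supersymmetry has led to rigorous results on its phase diagram \cite{BCHS,BCH}.

Much less has been proved in the antiferromagnetic regime $w<0$, where the weights alternate in sign. There are, however, precise predictions. Baxter \cite{Baxter} conjectured that the square-lattice Potts antiferromagnet is critical on the curve $v=-2+\sqrt{4-q}$, whose slope at $q=0$ is $-1/4$. Jacobsen, Salas and Sokal \cite{JSS} located a transition of the forest model at $w_0=-0.2501\pm0.0002$ by transfer matrices. They found a disordered phase for $w>w_0$ and the massless phase predicted by Saleur \cite{Saleur} for $w<w_0$. They described $w_0$ itself as a ``first-order critical point'', where the correlation length diverges with exponent $\nu=1/2$ although the energy jumps. Jacobsen and Saleur \cite{JS} studied this point by the Bethe ansatz and found an enlarged symmetry.

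These arguments are not rigorous, and they are specific to two dimensions. On the rigorous side, cluster expansions give zero-free discs for graphs of maximum degree $\Delta$ \cite{Sokal}. The best such result known to us, due to Jenssen, Patel and Regts \cite{JPR}, is that $F_G(w)\ne0$ for $|w|\le1/(2\Delta)$. On the square lattice this covers half of the predicted interval.

In this paper we determine the antiferromagnetic critical point of every regular bipartite lattice. If the coordination number is $\Delta$, it is
\begin{equation}
w_0=-1/\Delta .
\end{equation}
Thus $w_0=-1/4$ for the square lattice, $-1/3$ for the honeycomb lattice, $-1/6$ for the simple cubic lattice, and $-1/(2d)$ for $\Z^d$. More precisely, let $C(x,y)$ be the expectation of the event that $x$ and $y$ lie in the same tree, and let $h$ be a magnetic field. We prove the following.
\begin{itemize}
\item For $w_0<w\le0$ the infinite-volume limit exists and is analytic in $w$, and $C(x,y)$ decays exponentially (Theorem~\ref{thm:limit}).
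\item In the same interval $C(x,y)$ has the sign $(-1)^{\dist(x,y)}$, and
\begin{equation}\label{eq:chi}
\sum_y|C(x,y)|=\frac1{1+\Delta w}.
\end{equation}
So the staggered susceptibility diverges at $w_0$, with exponent $\gamma=1$ (Theorem~\ref{thm:limit}).
\item On $\Z^d$ the second-moment correlation length satisfies
\[
c\,(w-w_0)^{-1/2}\le\xi\le c'\,(w-w_0)^{-1}
\]
as $w\downarrow w_0$ (Theorem~\ref{thm:xi}).
\item At $w=w_0$ the Lee--Yang zeros lie on the imaginary $h$-axis, and the $h$-derivative of the free energy jumps by at least $\sqrt2$ across $h=0$ (Theorem~\ref{thm:jump}).
\end{itemize}
The point $w_0$ is therefore critical, and is at the same time a first-order transition in the field.

Part of the analysis applies to all graphs. If $G$ has maximum degree $\Delta$, then $F_G(w)>0$ for $-1/\Delta<w\le0$, and correlations decay exponentially. Moreover, $F_G(-1/\Delta)=0$ if and only if some component of $G$ is $\Delta$-regular and bipartite (Theorem~\ref{thm:general}). In terms of the Tutte polynomial, every real zero of $T_G(x,1)$ satisfies $x\ge1-\Delta$, with equality in exactly that case.

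The idea of the proof is as follows. The Grassmann integral of \cite{CJSSS,CSS} is a gas of monomers, dimers and cycles, in which the even cycles have negative weight. We split each even cycle into two matchings, hold one of them fixed, and sum over everything else. The result is nonnegative as long as the edge weights are the transition probabilities of a random walk with killing. On a bipartite graph the two-point function then becomes the Green function of a walk driven by a random dimer configuration. Its killing rate is $1+\Delta w$, and \eqref{eq:chi} expresses conservation of probability.

Several ingredients have precedents. Matching polynomials were used to study forests in regular graphs at positive weight by Bencs and Csikv\'ari \cite{BC}. The induction in Lemma~\ref{lem:exit} is of the kind used for the hard-core gas at negative fugacity \cite{SS}, and in the bipartite case it reduces to Lawler's formula for loop-erased walk \cite{Lawler}. Lemma~\ref{lem:stable} is a perturbative form of the stability of mixed characteristic polynomials \cite{MSS}, in the tradition of Heilmann and Lieb \cite{HL}. At positive weight, stability has recently been applied to forests by Purbhoo \cite{Purbhoo} and by Leake and Li \cite{LL}.

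Section~\ref{sec:mdc} derives the monomer--dimer--cycle expansion, and Section~\ref{sec:pos} resums it. Section~\ref{sec:limit} treats complex weights and constructs the infinite-volume limit. Section~\ref{sec:crit} studies the critical point. Section~\ref{sec:concl} lists the predictions that remain open.

\section{Forests, monomers, dimers and cycles}\label{sec:mdc}

Let $G=(V,E)$ be a finite simple graph with edge weights $w_{ij}=w_{ji}$, where $w_{ij}=0$ if $ij\notin E$, and with fields $h_i$. We write $w^S=\prod_{e\in S}w_e$, and similarly for other weights. We also write $h(T)=\sum_{i\in T}h_i$. Define
\begin{align}
Z_G(w,h)&=\sum_{F\in\mathcal F(G)}w^F\prod_{T}\bigl(1+h(T)\bigr),\\
N_{ij}(w,h)&=\sum_{F:\,i\leftrightarrow j}w^F\prod_{T\not\ni i}\bigl(1+h(T)\bigr).
\end{align}
Here $T$ runs over the trees of $F$, including isolated vertices, and $i\leftrightarrow j$ means that $i$ and $j$ are in the same tree. Thus $Z_G(w,0)=F_G(w)$ and $N_{ii}=\partial Z_G/\partial h_i$.

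When $Z_G\ne0$ we put $\Gamma_{ij}=N_{ij}/Z_G$. At $h=0$ we write $\langle\,\cdot\,\rangle$ for expectation with respect to the signed weights $w^F/F_G(w)$, and $C_{ij}=\Gamma_{ij}=\langle i\leftrightarrow j\rangle$.

We shall use the variables
\begin{equation}
g_{ij}=-w_{ij},\qquad \kappa_i=\sum_jg_{ij},\qquad z_i=1+h_i-\kappa_i .
\end{equation}
Introduce Grassmann variables $\psi_i,\pb_i$ and put $\tau_i=\pb_i\psi_i$. For $U\subseteq V$ define
\begin{equation}\label{eq:P}
P(U)=\int\prod_{i\in U}d\psi_i\,d\pb_i\;
\exp\Bigl[\sum_{i\in U}z_i\tau_i+\sum_{i,j\in U}g_{ij}\pb_i\psi_j+\sum_{\{i,j\}\subseteq U}g_{ij}\tau_i\tau_j\Bigr],
\end{equation}
with $P(\varnothing)=1$. The $z_i$ here are always those of the whole graph. The result that we need from \cite{CSS} is its formula (1.6), at $\lambda=1$ and $t_i=1+h_i$. It states that
\begin{equation}\label{eq:CSS}
Z_G(w,h)=P(V).
\end{equation}

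A \emph{path} $\gamma$ is self-avoiding and may consist of a single vertex. It has $|\gamma|$ edges, and $V\sm\gamma$ is the set of vertices that it does not visit.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $P(U)$ is the sum over all ways of covering $U$ by vertex-disjoint monomers, dimers and unoriented cycles. A monomer $i$ has weight $z_i$, a dimer $e$ has weight $g_e-g_e^2$, and a cycle $c$ of length $k\ge3$ has weight $2(-1)^{k-1}g^c$.
\item[(b)] The forests containing a given path $\gamma$ from $i$ to $j$ contribute $w^\gamma P(V\sm\gamma)$ to $N_{ij}$. Hence
\begin{equation}\label{eq:paths}
N_{ij}=\sum_{\gamma:\,i\to j}(-1)^{|\gamma|}g^\gamma P(V\sm\gamma).
\end{equation}
\item[(c)] For every $i$ we have the Ward identity
\begin{equation}\label{eq:ward}
N_{ii}+\sum_jh_jN_{ij}=Z_G .
\end{equation}
In particular, $F_G=P(V\sm i)$ when $h=0$.
\end{itemize}
\end{lemma}

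\proof
(a) Expanding the quartic term gives
\[
P(U)=\sum_Mg^M\det\bigl(\diag(z)+g\bigr)_{U\sm V(M)},
\]
where $M$ runs over matchings in $U$. Now expand each determinant in permutations.

(b) A forest containing $\gamma$ consists of $\gamma$, a spanning forest of $G[V\sm\gamma]$, and at most one edge from each tree of the latter to $\gamma$. Summing over these last edges gives the partition function of $G[V\sm\gamma]$ with fields $h_k+\sum_{l\in\gamma}w_{kl}$. These fields leave every $z_k$ unchanged. So this partition function is $P(V\sm\gamma)$, by \eqref{eq:CSS}.

(c) Expand the factor $1+h(T)$ of the tree containing $i$.
\qed

\section{A positive representation for negative weights}\label{sec:pos}

Unless stated otherwise, in this section we assume
\begin{equation}\label{eq:hyp}
g_{ij}\ge0,\qquad \kappa_i\le1,\qquad z_i\ge0\qquad\text{for all }i,j .
\end{equation}

Let $M$ be a matching. An \emph{$M$-cycle} is one of two things:
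\begin{itemize}
\item an edge $e\in M$, with weight $g_e$; or
\item a cycle whose edges are alternately in and not in $M$, with weight the product of $g$ over its edges not in $M$.
\end{itemize}
Define
\begin{equation}
\Theta(M)=\sum_{\mathcal C}\ \prod_{c\in\mathcal C}\bigl(-\text{weight of }c\bigr),
\end{equation}
where $\mathcal C$ runs over all families, possibly empty, of vertex-disjoint $M$-cycles.

An even cycle has two perfect matchings. Let us assign half of its weight $-2g^c$ to each of them. Lemma~\ref{lem:basic}(a) then becomes
\begin{equation}\label{eq:resum}
P(U)=\sum_{U=X\sqcup O\sqcup V(M)}z^X\,\Omega(O)\,g^M\,\Theta(M).
\end{equation}
Here $X$ is the set of monomers, and $\Omega(O)\ge0$ is the total weight of the coverings of $O$ by odd cycles. On a bipartite graph only $O=\varnothing$ contributes.

An \emph{$M$-path from $x$} is a path $\pi=(x_1,y_1,\dots,x_k,y_k)$ with $k\ge1$, $x_1=x$, and $x_ry_r\in M$ for all $r$. Put
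\[
\omega(\pi)=\prod_{r<k}g_{y_rx_{r+1}},
\]
and let $M\sm\pi$ be $M$ with the $k$ edges $x_ry_r$ removed.

Suppose that $e=xy\in M$. Each $M$-cycle containing $e$ is obtained by closing up exactly one $M$-path from $x$. Therefore
\begin{equation}\label{eq:rec}
\Theta(M)=\Theta(M\sm e)-\sum_{\pi\text{ from }x}\omega(\pi)\,g_{y_kx}\,\Theta(M\sm\pi).
\end{equation}

The following lemma is the basis of everything that follows.

\begin{lemma}\label{lem:exit}
Let $s\ge1$ satisfy $s\kappa_i\le1$ for all $i$, and put
\[
b_M(y)=1-s\sum_{u\in V(M)}g_{yu}\ge0 .
\]
Then $\Theta(M)\ge0$ for every matching $M$. Moreover, for every $x\in V(M)$,
\begin{equation}\label{eq:exit}
\sum_{\pi\text{ from }x}s^{k-1}\,\omega(\pi)\,b_M(y_k)\,\Theta(M\sm\pi)\le\Theta(M).
\end{equation}
If $G$ is bipartite and $s=1$, then \eqref{eq:exit} is an equality.
\end{lemma}

\proof
We use induction on $|M|$, starting from $\Theta(\varnothing)=1$. Let $e=xy\in M$ and $M'=M\sm e$. By induction, every $\Theta(M\sm\pi)$ is nonnegative. Since $b_{M'}(u)=b_M(u)+sg_{ux}+sg_{uy}$, we have
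\begin{equation}\label{eq:b}
s^{k-1}b_M(y_k)+g_{y_kx}\le s^{k-1}b_{M'}(y_k).
\end{equation}
Let $\Sigma$ be the left side of \eqref{eq:exit}. By \eqref{eq:rec} and \eqref{eq:b},
\[
\Sigma+\Theta(M')-\Theta(M)\le\sum_{\pi\text{ from }x}s^{k-1}\omega(\pi)\,b_{M'}(y_k)\,\Theta(M\sm\pi).
\]

On the right, the path with $k=1$ contributes $b_{M'}(y)\Theta(M')$. Every other path consists of $x,y$ followed by an $M'$-path from some $u\in V(M')$. By induction, the paths with a given $u$ contribute at most $sg_{yu}\Theta(M')$. The right side is thus at most
\[
\Bigl(b_{M'}(y)+s\sum_{u\in V(M')}g_{yu}\Bigr)\Theta(M')=\Theta(M').
\]
Hence $0\le\Sigma\le\Theta(M)$.

If $G$ is bipartite, then $y_k$ and $y$ are on the same side, so $g_{y_ky}=0$. For $s=1$, \eqref{eq:b} and all the subsequent steps are then equalities.
\qed

It follows that every term in \eqref{eq:resum} is nonnegative, so $P(U)\ge0$ for all $U$.

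Let us record one further consequence. Suppose that $G$ is connected and all $g_e>0$. Then
\begin{equation}\label{eq:strict}
\Theta(M)>0\quad\text{whenever }V(M)\ne V .
\end{equation}
Indeed, if $M\ne\varnothing$, some edge $xy\in M$ has an endpoint $y$ with a neighbour outside $V(M)$. With $s=1$ this gives $b_M(y)>0$. The term $k=1$ of \eqref{eq:exit} shows that $\Theta(M)\ge b_M(y)\Theta(M\sm xy)$, and \eqref{eq:strict} follows by induction.

We next sum Lemma~\ref{lem:exit} over configurations.

\begin{proposition}\label{prop:sum}
Let $s$ be as in Lemma~\ref{lem:exit}. For a path $\gamma$ ending at $j$, put
\[
c(\gamma)=\begin{cases}
s^kz_j&\text{if }|\gamma|=2k,\\
s^{k-1}(1-s\kappa_j)&\text{if }|\gamma|=2k-1 .
\end{cases}
\]
Then, for every vertex $i$,
\begin{equation}\label{eq:sum}
\sum_{\gamma\text{ from }i}c(\gamma)\,g^\gamma P(V\sm\gamma)\le P(V).
\end{equation}
Equality holds if $G$ is bipartite and $s=1$.
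\end{proposition}

\proof
Split the sum \eqref{eq:resum} for $P(V)$ according to the position of $i$. The terms with $i\in X$ give $z_iP(V\sm i)$, which is the contribution of the one-vertex path. The terms with $i\in O$ are nonnegative. In the terms with $i\in V(M)$, apply \eqref{eq:exit} with $x=i$, and use
\[
b_M(y_k)\ge(1-s\kappa_{y_k})+s\sum_{j\in X}g_{y_kj}.
\]
This last inequality is an equality when $O=\varnothing$.

Now fix a path $\pi$ with $2k$ vertices, and sum over the triples $(X,O,M)$ for which $\pi$ is an $M$-path. By \eqref{eq:resum},
\begin{equation}\label{eq:fix}
\sum z^X\Omega(O)\,g^M\omega(\pi)\Theta(M\sm\pi)=g^\pi P(V\sm\pi).
\end{equation}
If we also require $j\in X$ and multiply by $g_{y_kj}$, we obtain $z_jg^\gamma P(V\sm\gamma)$, where $\gamma$ is $\pi$ followed by $j$. These two expressions give the odd-length and even-length paths in \eqref{eq:sum}, respectively.
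\qed

We can now prove our results for finite graphs.

\begin{theorem}\label{thm:general}
Let $h=0$ and $w_e<0$ for all $e\in E$. Suppose that
\[
\kappa=\max_i\sum_j|w_{ij}|\le1 .
\]
\begin{itemize}
\item[(a)] $F_G(w)\ge0$. If $G$ is connected, then $F_G(w)=0$ if and only if $G$ is bipartite and $\kappa_i=1$ for all $i$.
\item[(b)] If $0<\kappa<1$, then for every $i$,
\begin{equation}\label{eq:decay}
\sum_{\gamma\text{ from }i}\kappa^{-(|\gamma|-1)/4}\,\bigl|\langle\gamma\subseteq F\rangle\bigr|\le\frac2{1-\kappa}.
\end{equation}
In particular, $\sum_j\kappa^{-(\dist(i,j)-1)/4}|C_{ij}|\le2/(1-\kappa)$.
\item[(c)] If $G$ is connected and bipartite, then $(-1)^{\dist(i,j)}N_{ij}\ge0$, and
\begin{equation}\label{eq:rule}
\sum_j(-1)^{\dist(i,j)}\Bigl(1+\sum_kw_{jk}\Bigr)N_{ij}=F_G(w).
\end{equation}
\end{itemize}
\end{theorem}

\proof
Since $h=0$, we have $z_j=1-\kappa_j$, and \eqref{eq:hyp} holds. Part (c) follows from \eqref{eq:paths} and the case of equality in Proposition~\ref{prop:sum}.

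(b) The all-monomer term of \eqref{eq:resum} is positive, so $F_G>0$. Take $s=\kappa^{-1/2}$. Then $z_j\ge1-\kappa$ and $1-s\kappa_j\ge1-\sqrt\kappa\ge(1-\kappa)/2$. Hence
\[
c(\gamma)\ge\tfrac12(1-\kappa)\,\kappa^{-(|\gamma|-1)/4}
\]
for every path. Combine \eqref{eq:sum} with Lemma~\ref{lem:basic}(b).

(a) Nonnegativity has already been shown. If $G$ is bipartite and all $\kappa_i=1$, then $F_G=0$ by \eqref{eq:rule}.

In every other connected case, the symmetric stochastic matrix $Q=\diag(z)+g$ is irreducible and aperiodic. So $Q^2$ is irreducible. For $S\subseteq V$ let $\partial S=\{j: Q_{ij}>0\text{ for some }i\in S\}$. Double stochasticity gives $|\partial S|\ge|S|$, with equality only if $\partial\partial S\subseteq S$. Hence $|\partial S|>|S|$ whenever $\varnothing\ne S\ne V$.

Fix $a\in V$. By Hall's theorem there is a permutation $\sigma$ of $V\sm a$ with $Q_{i\sigma(i)}>0$ for all $i$. Use its fixed points as monomers, keep its other odd cycles, and cut its even cycles into dimers. This gives a triple $(X,O,M)$ covering $V\sm a$ with $z^X\Omega(O)g^M>0$. By \eqref{eq:strict}, $\Theta(M)>0$ as well. Therefore $F_G=P(V\sm a)>0$, by Lemma~\ref{lem:basic}(c).
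\qed

\noindent{\bf Remark.}
Equation \eqref{eq:rule} is a polynomial identity, so it holds for all weights. For the arboreal gas with $w>0$ on an even torus in $d$ dimensions, it gives the exact formula
\[
\sum_x(-1)^{|x|}\,\mathbb P(0\leftrightarrow x)=\frac1{1+2dw}.
\]

\section{Zero-free regions and the infinite-volume limit}\label{sec:limit}

From now on $G$ is bipartite, with sides $A$ and $B$. In \eqref{eq:P} we can then integrate out the variables at each $b\in B$ separately. This gives
\begin{equation}\label{eq:mixed}
Z_G=\int\prod_{a\in A}d\psi_a\,d\pb_a\;e^{\sum_az_a\tau_a}\prod_{b\in B}\bigl(z_b+\pb Y_b\psi\bigr),
\qquad Y_b=\diag(\mathbf g_b)-\mathbf g_b\mathbf g_b^{\rm T},
\end{equation}
where $\mathbf g_b=(g_{ab})_{a\in A}$.

For a matrix $H$ we write $\re H=(H+H^*)/2$, and we denote its trace norm by $\|H\|_1$. Let $I_b$ be the coordinate projection onto the neighbours of $b$.

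\begin{lemma}\label{lem:stable}
Let $\rho>0$. For $b\in B$ let $Y_b=Y_b^0+Y_b^1$, where $Y_b^0$ is Hermitian positive semidefinite and $Y_b^1=I_bY_b^1I_b$. Suppose that $\re z_b>\|Y_b^1\|_1/\rho$ for all $b$. Then
\[
\Phi(H)=\int\prod_{a\in A}d\psi_a\,d\pb_a\;e^{\pb H\psi}\prod_{b\in B}\bigl(z_b+\pb Y_b\psi\bigr)
\]
is nonzero whenever $\re H-\rho\sum_bI_b$ is positive definite.
\end{lemma}

\proof
We use induction on $|B|$. If $B=\varnothing$, then $\Phi(H)=\det H\ne0$.

Otherwise fix $b\in B$, and let $\Phi'$ be the integral with the factor $b$ omitted. Then $\Phi'(H)\ne0$. Define a linear functional by
\[
\ell(Y)=\Phi'(H)^{-1}\,\frac d{dt}\Phi'(H+tY)\Big|_{t=0},
\]
so that $\Phi(H)=(z_b+\ell(Y_b))\,\Phi'(H)$. If $Y$ has rank one, then $(\pb Y\psi)^2=0$, and so
\[
\Phi'(H+tY)=(1+t\ell(Y))\,\Phi'(H).
\]

Take first $Y=uu^*$. The induction hypothesis applies to $H+tY$ whenever $\re t\ge0$. Hence $\re\ell(uu^*)\ge0$, and therefore $\re\ell(Y_b^0)\ge0$.

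Take next $Y=uv^*$, where $u,v$ are unit vectors in the range of $I_b$. For $|t|\le\rho$ we have $\re(tY)\ge-\rho I_b$, so the induction hypothesis applies again. Hence $|\ell(uv^*)|\le1/\rho$. The singular-value decomposition now gives $|\ell(Y_b^1)|\le\|Y_b^1\|_1/\rho$.

It follows that $\re(z_b+\ell(Y_b))>0$.
\qed

\begin{proposition}\label{prop:zerofree}
Let $G$ be bipartite, of maximum degree at most $\Delta$. Let $0\le g\le1/\Delta$ and $0<\alpha\le1$. If the complex weights and fields satisfy
\[
|w_e+g|\le\frac{\alpha^2}{4\Delta^2}\quad\text{for all }e,\qquad \re z_i>\alpha\quad\text{for all }i,
\]
then $Z_G(w,h)\ne0$.
\end{proposition}

\proof
Let $Y_b^0$ be the value of $Y_b$ when all $g_e=g$. Its eigenvalues belong to $\{0,\,g,\,g(1-g\deg b)\}$, so it is positive semidefinite. With $\delta=\alpha^2/(4\Delta^2)$ we have
\[
\|Y_b-Y_b^0\|_1\le\Delta\delta+2g\Delta\delta+\Delta\delta^2\le4\Delta\delta=\alpha^2/\Delta .
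\]
Apply Lemma~\ref{lem:stable} to \eqref{eq:mixed}, with $\rho=\alpha/\Delta$ and $H=\diag(z_a)$.
\qed

By a \emph{regular bipartite lattice} we mean an infinite, connected, vertex-transitive bipartite graph $\mathcal L$ of degree $\Delta$, together with finite connected bipartite graphs $G_L=(V_L,E_L)$ that approximate it. Precisely, we require that for each $r$ and all large $L$, every ball of radius $r$ in $G_L$ be isomorphic as a rooted graph to the corresponding ball in $\mathcal L$. For $\Z^d$ we take the tori of even side $L$.

We use a uniform weight $w$ and a uniform field $h$, and we put
\[
w_0=-1/\Delta,\qquad \eps=1+\Delta w,\qquad z=\eps+h .
\]

\begin{theorem}\label{thm:limit}
On every regular bipartite lattice the following statements hold.
\begin{itemize}
\item[(a)] The free energy $f(w,h)=\lim_L|V_L|^{-1}\log Z_{G_L}(w,h)$ exists and is analytic in a complex neighbourhood of
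\[
\{(w,h):w_0\le w\le0,\ \re h>-\eps\}.
\]
\item[(b)] For every finite set $S$ of edges of $\mathcal L$, the expectation $\langle S\subseteq F\rangle$ in $G_L$ converges. Its limit is analytic in a complex neighbourhood of $(w_0,0]$.
\item[(c)] For $w_0<w\le0$ the limit $C(x,y)=\lim_LC_{xy}$ exists. It satisfies $(-1)^{\dist(x,y)}C(x,y)\ge0$ and
\begin{equation}\label{eq:limrule}
\sum_y|C(x,y)|=\frac1\eps,\qquad
\sum_ye^{\eps\dist(x,y)/4}\,|C(x,y)|\le\frac3\eps .
\end{equation}
\item[(d)] $F_{G_L}(w_0)=0$ for all large $L$.
\end{itemize}
\end{theorem}

\proof
We first observe that Taylor coefficients are local. Regard all $w_e$ and $h_i$ as independent variables. The coefficient of a monomial in $\log Z_G$ depends only on the subgraph formed by the edges and vertices that occur in it. It vanishes if that subgraph is disconnected, because $Z_G$ then factorizes.

(a) By Proposition~\ref{prop:zerofree}, $Z_{G_L}$ has no zeros in the open set
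\[
\mathcal D=\Bigl\{(w,h)\in\mathbb C^2:\ \re z>0,\ \ \dist(w,[w_0,0])<\frac{\min(1,\re z)^2}{4\Delta^2}\Bigr\}.
\]
In the coordinates $(w,z)$, this set retracts onto the product of a segment and a half-plane. So it is simply connected.

Let $f_L=|V_L|^{-1}\log Z_{G_L}$ on $\mathcal D$, with $f_L(0,0)=0$. Then
\[
|e^{f_L}|\le(1+|h|)(1+|w|)^{\Delta/2}.
\]
By locality, each Taylor coefficient of $f_L$ at the origin is independent of $L$ for large $L$. By Montel's theorem, $e^{f_L}$ therefore converges locally uniformly on $\mathcal D$. The limit has no zeros, by Hurwitz's theorem. Hence $f_L$ converges locally uniformly.

(b) Fix $g\in[0,1/\Delta)$, and put $\alpha=(1-\Delta g)/2$ and $\delta=\alpha^2/(4\Delta^2)$. By Proposition~\ref{prop:zerofree}, $F_G$ has no zeros in the polydisc $|w_e+g|\le\delta$.

Start from a uniform $w$ with $|w+g|<\delta/2$, and move the variables of $S$, one at a time, by at most $\delta/4$. The polynomial $F_G$ is affine in each variable, and its zero in the variable being moved is at distance greater than $\delta/2$. So each move multiplies $|F_G|$ by at most $3/2$. Writing $\partial_S=\prod_{e\in S}\partial/\partial w_e$, Cauchy's estimate gives
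\[
|\partial_SF_G/F_G|\le(6/\delta)^{|S|}.
\]

Thus $\langle S\subseteq F\rangle=w^{|S|}\partial_SF_G/F_G$ is locally bounded, uniformly in $L$, on a connected neighbourhood of $(w_0,0]$. The ratio $\partial_SF_G/F_G$ is a polynomial in the derivatives of $\log F_G$ with respect to the variables of $S$. Each of its Taylor coefficients at $w=0$ therefore depends only on a bounded neighbourhood of $S$. Vitali's theorem completes the proof of (b).

(c) The case $w=0$ is trivial, so let $\kappa=1-\eps\in(0,1)$. We have
\[
C_{xy}=\sum_{\gamma:\,x\to y}\langle\gamma\subseteq F\rangle .
\]
Each term converges by (b). By \eqref{eq:decay}, the total contribution of long paths from $x$ is small, uniformly in $L$. So we may pass to the limit in this formula, in \eqref{eq:decay}, and in \eqref{eq:rule}. The second part of \eqref{eq:limrule} follows from $\kappa^{-1}\ge e^\eps$ and $2e^{1/4}<3$.

(d) This is a case of Theorem~\ref{thm:general}(a).
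\qed

\section{Behaviour at the critical point}\label{sec:crit}

Let $G$ be a finite, connected, $\Delta$-regular bipartite graph. Take $w=-\kappa/\Delta$ with $0<\kappa\le1$, and let $z>0$. By \eqref{eq:resum} and Lemma~\ref{lem:exit},
\begin{equation}
\mu(M)=Z_G^{-1}\,z^{|X|}\,g^M\,\Theta(M),\qquad X=V\sm V(M),
\end{equation}
is a probability measure on matchings. We write $\mathbb E$ for its expectation. Note that
\begin{equation}\label{eq:mono}
\mu(j\in X)=z\,\Gamma_{jj}.
\end{equation}

\subsection{A walk driven by dimers}

Let $M(x)$ be the partner of $x$ in $M$. Define $(\Pi\phi)(x)=\phi(M(x))$ for $x\in V(M)$, and $(\Pi\phi)(x)=0$ for $x\in X$. Let $R$ be the transition matrix of simple random walk on $G$, and put
\begin{equation}
K=\Pi R .
\end{equation}
The walk with transition matrix $K$ crosses a dimer and then steps to a random neighbour. It dies when it reaches a monomer. The matrix $K$ preserves $A$ and $B$. Both its row sums and its column sums are at most $1$.

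The directed cycles of $K$ in $A$ correspond bijectively to the $M$-cycles. Hence
\[
\Theta(M)=\det(1-\kappa K)_A .
\]
When this is nonzero, the Perron--Frobenius theorem shows that $\kappa K$ has spectral radius less than $1$ on $A$. We can then define the Green function $\mathcal G_M=\sum_{n\ge0}\kappa^nK^n$ on $A$.

\begin{lemma}\label{lem:walk}
Let $i\in A$. Then
\begin{align}
z\,|\Gamma_{ij}|&=\mathbb E\bigl[\mathbf 1_{j\in X}\,\mathcal G_M(i,j)\bigr]&&\text{for }j\in A,\label{eq:AA}\\
|\Gamma_{ij}|&\ge\mathbb E\bigl[\mathbf 1_{j\notin X}\,\mathcal G_M(i,M(j))\bigr]&&\text{for }j\in B.\label{eq:AB}
\end{align}
If $\kappa<1$, then \eqref{eq:AB} is an equality.
\end{lemma}

\proof
By Cramer's rule, $\Theta(M)\,\mathcal G_M(i,a)$ is a sum over sequences of distinct vertices $i=x_1,\dots,x_k=a$ of $A$. The weight of such a sequence is
\[
\prod_{r<k}\kappa K(x_r,x_{r+1})\ \times\ \det(1-\kappa K)_{A\sm\{x_1,\dots,x_k\}} .
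\]

If $a=M(j)$, these sequences correspond to the $M$-paths $\pi$ from $i$ to $j$, and the weight is $\omega(\pi)\Theta(M\sm\pi)$. If $a=j\in X$, they correspond to $M$-paths followed by a step to $j$, or to the one-vertex path when $i=j$. Now sum over $M$, using \eqref{eq:fix} and \eqref{eq:paths}.

The only terms omitted are those with $\Theta(M)=0$, and they are nonnegative. By \eqref{eq:strict} they require $X=\varnothing$, so they do not affect \eqref{eq:AA}. They do not occur at all if $\kappa<1$.
\qed

\subsection{Divergence of the correlation length}

On $\Z^d$, let $|x|$ be the graph distance from the origin. Define the second-moment correlation length by
\[
\xi^2=\frac{\sum_x|x|^2\,|C(0,x)|}{\sum_x|C(0,x)|}.
\]
In this subsection, $c$ and $c_1,c_2,\dots$ are positive constants that depend only on $d$.

\begin{lemma}\label{lem:nash}
For every matching $M$ of $\Z^d$ and all $x,y,n$, we have
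\[
K^n(x,y)\le c_1(1+n)^{-d/2}.
\]
\end{lemma}

\proof
We follow Nash's argument \cite{Nash}. Let $\phi$ be finitely supported, with $\|\phi\|_1\le1$ and $u=\|\phi\|_2^2$. The Fourier multiplier of $R$ is $\hat R(p)=d^{-1}\sum_\nu\cos p_\nu$. We have $1-\hat R(p)^2\ge c_2r^2$ whenever $p$ is at distance at least $r$ from both $0$ and $(\pi,\dots,\pi)$. Since $|\hat\phi|\le1$, it follows that
\[
\|\phi\|_2^2-\|R\phi\|_2^2\ge c_2r^2(u-c_3r^d).
\]
Choosing $c_3r^d=u/2$ gives the lower bound $c_4u^{1+2/d}$.

Both $\Pi$ and $R$ are contractions in $\ell^1$ and in $\ell^2$. So $u_n=\|K^n\delta_y\|_2^2$ satisfies
\[
u_{n+1}\le u_n-c_4u_n^{1+2/d},
\]
whence $u_n\le c_5(1+n)^{-d/2}$. Since $(K^{\rm T})^n=RK^{n-1}\Pi$ for $n\ge1$, a bound of the same form holds for $K^{\rm T}$. Finally, write
\[
K^n(x,y)=\bigl((K^{\rm T})^m\delta_x,\ K^{n-m}\delta_y\bigr),\qquad m=\lfloor n/2\rfloor,
\]
and apply the Cauchy--Schwarz inequality.
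\qed

\begin{theorem}\label{thm:xi}
On $\Z^d$ with $d\ge2$, for all sufficiently small $\eps=1+2dw>0$,
\begin{equation}
c\,\eps^{-1/2}\le\xi\le7\,\eps^{-1}.
\end{equation}
Moreover, as $w\downarrow w_0$, the energy $\partial_wf(w,0)$ remains bounded if $d\ge3$, and is $O(\log(1/\eps))$ if $d=2$.
\end{theorem}

\proof
The upper bound on $\xi$ follows from \eqref{eq:limrule} and the inequality $t^2\le e^t$ for $t\ge0$.

For the lower bound, we work first on a torus, with $h=0$. Then $z=\eps$ and $\Gamma_{jj}=1$. By \eqref{eq:mono}, formula \eqref{eq:AA} becomes
\[
|C_{ij}|=\mathbb E[\mathcal G_M(i,j)\mid j\in X].
\]
Together with the case of equality in \eqref{eq:AB}, this shows that for every $j\in V$ and $S\subseteq A$,
\[
\sum_{i\in S}|C_{ij}|\le\sum_{n\ge0}\kappa^n\max_{M,a}\sum_{i\in S}K^n(i,a).
\]
The same holds with $A$ and $B$ exchanged.

The innermost sum is at most $1$. For fixed $n$ and large $L$ we can also apply Lemma~\ref{lem:nash}, after lifting $M$ periodically to $\Z^d$. Let $L\to\infty$ and use dominated convergence. For every finite $S\subset\Z^d$ we obtain
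\begin{equation}\label{eq:local}
\sum_{x\in S}|C(0,x)|\le2\sum_{n\ge0}(1-\eps)^n\min\bigl(1,\ c_1|S|(1+n)^{-d/2}\bigr).
\end{equation}

Let $S$ be the ball of radius $r\ge1$. Since $\min(1,t^d)\le t$, the right side of \eqref{eq:local} is at most
\[
c_6\,r\sum_n(1-\eps)^n(1+n)^{-1/2}\le c_7\,r\,\eps^{-1/2}.
\]
Choose $r=\eps^{-1/2}/(2c_7)$. By \eqref{eq:limrule}, at least half of $\sum_x|C(0,x)|=1/\eps$ then comes from $|x|>r$. Hence $\xi^2\ge r^2/2$.

Finally, $\partial\log F_G/\partial w_{ij}=1-C_{ij}$ for every edge $ij$. So $\partial_wf(w,0)=d\,(1-C(0,x))$, where $x$ is a neighbour of $0$. Apply \eqref{eq:local} with $S=\{x\}$.
\qed

\subsection{Discontinuity in the field}

At $w=w_0$ we have $z=h$. When $h=0$, the action in \eqref{eq:P} acquires an additional $U(1)$ symmetry: one may multiply $\psi,\pb$ by $e^{i\theta}$ on $A$ and by $e^{-i\theta}$ on $B$. The field breaks this symmetry. We show that the breaking persists as $h\to0$, in every dimension.

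\begin{theorem}\label{thm:jump}
Let $G$ be a finite, connected, $\Delta$-regular bipartite graph. Then $Z_G(w_0,h)$ is an even polynomial in $h$, and all its zeros are purely imaginary. For $h>0$,
\begin{equation}\label{eq:jump}
m(h):=\frac1{|V|}\frac{\partial}{\partial h}\log Z_G(w_0,h)\ \ge\ \frac{\sqrt{h^2+8}-h}4 .
\end{equation}
Consequently, on every regular bipartite lattice, $f(w_0,h)$ exists and is analytic for real $h\ne0$, and
\[
\liminf_{h\downarrow0}\ \partial_hf(w_0,h)\ge\frac1{\sqrt2},\qquad
\limsup_{h\uparrow0}\ \partial_hf(w_0,h)\le-\frac1{\sqrt2}.
\]
\end{theorem}

\proof
Since $|A|=|B|$, every matching leaves the same number $k$ of monomers on each side. So $Z_G$ is even in $z=h$. Proposition~\ref{prop:zerofree} excludes zeros with $\re h>0$, and evenness excludes zeros with $\re h<0$.

Now let $h>0$ and $i\in A$. The case of equality in Proposition~\ref{prop:sum}, with all $\kappa_j=1$, gives
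\[
h\sum_{j\in A}\Gamma_{ij}=1 .
\]
Substituting this into the Ward identity \eqref{eq:ward}, we obtain
\begin{equation}\label{eq:key}
\Gamma_{ii}=h\sum_{j\in B}|\Gamma_{ij}| .
\end{equation}
By \eqref{eq:mono}, we also have $\sum_{i\in A}\Gamma_{ii}=\mathbb E[k]/h=|A|\,m(h)$.

If $M$ is a perfect matching, then $K$ is stochastic and $\Theta(M)=0$. Hence $k\ge1$ almost surely under $\mu$. For such an $M$, put
\[
a_n=\sum_{i,a\in A}K^n(i,a).
\]
Because $K\mathbf 1_A=\mathbf 1_{A\sm X}$, we have
\[
\sum_{i\in A}\ \sum_{j\in B\sm X}\mathcal G_M(i,M(j))=\sum_{n\ge1}a_n .
\]

The column sums of $K^n$ are at most $1$. So $a_{n+1}\ge a_n-k$, while $a_0=|A|$. In words, the $k$ monomers absorb at most $k$ units of mass per step. The trapezoidal rule overestimates the integral of a convex function, and so
\[
\sum_{n\ge1}a_n\ge\sum_{n\ge1}(|A|-nk)_+\ge\frac{|A|^2}{2k}-\frac{|A|}2 .
\]

Sum \eqref{eq:key} over $i\in A$, and apply \eqref{eq:AB} and Jensen's inequality. This gives
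\[
|A|\,m\ \ge\ h\Bigl(\frac{|A|^2}{2\,\mathbb E[k]}-\frac{|A|}2\Bigr)=|A|\Bigl(\frac1{2m}-\frac h2\Bigr).
\]
Thus $2m^2+hm\ge1$, which is \eqref{eq:jump}.

For $h>0$, the bound passes to the infinite-volume limit by the locally uniform convergence proved in Theorem~\ref{thm:limit}(a). For $h<0$ we use evenness.
\qed

\section{Conclusions}\label{sec:concl}

We have shown that the antiferromagnetic forest model has a positive representation whenever the absolute edge weights at each vertex sum to at most one. On regular bipartite lattices the representation reaches the critical point exactly. Integrability plays no part in the argument, which is why the dimension is arbitrary.

Three predictions of \cite{JSS} are not proved here.
\begin{itemize}
\item We do not control the region just below $w_0$, where the determinants $\Theta(M)$ can be negative. The massless phase and the discontinuity of $\partial_wf$ therefore remain open. The discontinuity in Theorem~\ref{thm:jump} is in the field direction.
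\item Theorem~\ref{thm:xi} gives $1/2\le\nu\le1$, whereas the predicted value in two dimensions is $\nu=1/2$. To close the gap one would have to show that the dimer-driven walk is diffusive, up to logarithms.
\item We do not locate the transition on non-bipartite lattices. For the triangular lattice, Theorem~\ref{thm:general} gives exponential decay for $-1/6<w\le0$, uniformly in the volume. The numerical estimate of the critical point is $-0.1753\pm0.0002$.
\end{itemize}

It would also be interesting to relate the $U(1)$ symmetry of Section~\ref{sec:crit} to the $\mathrm{OSP}(2|2)$ symmetry found in \cite{JS}, and to find an analogue of Lemma~\ref{lem:exit} for the hyperforest models of \cite{CSS}.

\end{document}
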